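# A short proof of the quantum Wong–Zakai theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Gough's quantum Wong–Zakai theorem with any finite number of channels, non-commuting scattering coefficients and arbitrary gauge, for both the unitary and the Heisenberg evolution. One Volterra equation replaces the diagram expansion. The contraction hypothesis has to be read with absolute values, as in Gough's proof and in his earlier one-channel theorem: we show by example that the statement is false without them. For scaled noise with non-degenerate spectral density, our proof needs no contraction hypothesis at all.

## 1. Introduction

A quantum system is coupled to $N$ Bose fields by the Hamiltonian

$$H(t)=\sum_{\alpha,\beta=0}^N E_{\alpha\beta}\otimes a_\alpha(t)^*a_\beta(t),\qquad a_0=1,\qquad [a_i(t),a_j(s)^*]=C_\lambda(t-s)_{ij}.$$

Gough's theorem [1] says that, as $C_\lambda$ tends to a delta function, the evolution converges to the solution of the Stratonovich quantum stochastic differential equation (QSDE) with the same coefficients.

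### Previous results

- Without the scattering terms $E_{ij}$ ($i,j\ge1$), the limit is due to Accardi, Frigerio and Lu [3]. Dereziński and De Roeck [4] obtained a stronger form.
- Chebotarev [5] treated scattering with commuting coefficients. Coupling through a damped oscillator is treated in [6, 7].
- Gough treated non-commuting coefficients and general kernels, for one channel in [2] and for $N$ channels in [1]. He Wick-orders the Dyson series, finds the limit of each diagram, bounds the sum over partitions by extended Pulé inequalities, and resums. The Heisenberg evolution needs a second, more involved expansion.
- The simplest alternative I know is due to Bouten, Gohm, Gough and Nurdin [8]. It uses the Trotter–Kato theorem, the Chebotarev–Gregoratti description of the singular limit Hamiltonian, and rate estimates on a core for that Hamiltonian. It gives strong convergence without a smallness condition. However, it covers only one channel, the symmetric gauge, and noise smoothed by a nonnegative compactly supported mollifier.

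### What is new

1. **The proof** (Section 4). It has four short steps and uses no diagrams, combinatorial estimates, limit Hamiltonian or semigroup approximation theorem. Its only input from quantum probability is the Hudson–Parthasarathy theorem that defines the limit.
2. **A necessary correction.** The contraction condition printed in [1] omits absolute values that its proof uses. Proposition 3 shows that the statement, read literally, is false. We prove it with the absolute values restored, which is condition (B1) below.
3. **A wider range.** Three more lines give the theorem under a second condition, (B2), which often allows arbitrarily large scattering (Corollary 2). The counterexample lies exactly at the threshold of (B2).

### Sources of the ideas

Step 1 is a pull-through formula of the kind used in input–output theory [9]. Its formal white-noise version is the Wick ordering rule of [1, §4]. For linear coupling, commuting an annihilator through the evolution is used alongside Dyson series in [3, 10], and related memory-kernel estimates appear in [11]. Step 2 adapts the small-gain and passivity arguments of feedback theory [12]. Step 4 is the standard fact that weak convergence of unitaries to a unitary is strong, used for repeated interactions in [13].

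## 2. The theorem

Hilbert spaces are separable, and inner products are linear in the second argument. Let $E=(E_{\alpha\beta})$ be bounded and self-adjoint on $\mathfrak h\otimes\mathbb C^{N+1}$. Let $P$ be the projection onto the indices $1,\dots,N$, and put $\mathsf E=PEP$. An $N\times N$ matrix is identified with the $(N+1)\times(N+1)$ matrix obtained by adding a zero row and column with index $0$. For a $\mathbb C^N$-valued function $f$, put $\hat f=(1,f)$.

**The noise.** For each $\lambda>0$, let $\varphi_1,\dots,\varphi_N$ be continuous maps from $\mathbb R_+$ into a one-particle space $\mathfrak k$, with

$$\langle\varphi_i(t),\varphi_j(s)\rangle=C_\lambda(t-s)_{ij},\qquad C_\lambda\in L^1(\mathbb R).\tag{1}$$

Let $a_i(t)$ be the annihilator of $\varphi_i(t)$ on the Fock space $\Gamma(\mathfrak k)$. Write $a(t)$ for the column $(1,a_1(t),\dots,a_N(t))$, so that $H(t)=a(t)^*Ea(t)$. Let $U^\lambda$ solve $\dot U^\lambda_t=-iH(t)U^\lambda_t$ with $U^\lambda_0=1$.

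Put $k_\lambda(\omega)=\int_0^\infty C_\lambda(\tau)e^{i\omega\tau}d\tau$. The noise *approximates white noise with gauge $V$*, where $V$ is an $N\times N$ matrix with $V+V^*=P$, if

$$\lim_{\lambda\to0}\int_0^\infty C_\lambda(\tau)h(\tau)\,d\tau=Vh(0)\quad(h\in C_c^\infty(\mathbb R)),\qquad \sup_{\lambda,\omega}\|k_\lambda(\omega)\|<\infty.\tag{A}$$

The main examples are the *scaled kernels* $C_\lambda(\tau)=\lambda^{-2}C(\tau/\lambda^2)$ with $\int_{\mathbb R}C=P$. They satisfy (A) with $V=\int_0^\infty C$.

For $f\in L^2(\mathbb R_+;\mathbb C^N)$, put $S_\lambda f=\sum_j\int_0^\infty f_j(t)\varphi_j(t)\,dt$. This is defined first for compactly supported $f$, and extends by (1) and Young's inequality. The smeared exponential vector is $\varepsilon_\lambda(f)=\varepsilon(S_\lambda f)$.

**The limit.** By definition [1, §3.1], the Stratonovich QSDE with coefficients $-iE$ and gauge $V$ is the Itô QSDE $dU_t=\sum G_{\alpha\beta}U_t\,dA^{\alpha\beta}_t$, $U_0=1$, where

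$$G=-iE-iEVG.\tag{2}$$

We use the Hudson–Parthasarathy theorem [14] in the following form. If $G$ is bounded and

$$G+G^*+G^*PG=0=G+G^*+GPG^*,\tag{3}$$

then the Itô QSDE has a unique adapted unitary solution on $\mathfrak h\otimes\Gamma(L^2(\mathbb R_+;\mathbb C^N))$. Moreover, the vector $m(t)\in\mathfrak h$ defined by $\langle u,m(t)\rangle=\langle u\otimes\varepsilon(f),U_t\,v\otimes\varepsilon(g)\rangle$ satisfies

$$m(t)=e^{\langle f,g\rangle}v+\int_0^tL(r)m(r)\,dr,\qquad L=\sum_{\alpha,\beta}\overline{\hat f_\alpha}\,G_{\alpha\beta}\,\hat g_\beta.\tag{4}$$

**Theorem 1.** *Assume (A). Assume also that one of the following holds for all small $\lambda$, with constants independent of $\lambda$:*

$$\int_0^\infty\|C_\lambda(\tau)\mathsf E\|\,d\tau\le\theta<1;\tag{B1}$$

$$k_\lambda^*k_\lambda\le q^2P+\mu(k_\lambda+k_\lambda^*)\ \text{ on }\mathbb R,\qquad q,\mu\ge0,\quad\theta:=q\|\mathsf E\|<1.\tag{B2}$$

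*Then (2) has a unique solution, and the Stratonovich QSDE defines an adapted unitary process $U$. For all $t\ge0$, $u,v\in\mathfrak h$, $f,g\in L^2(\mathbb R_+;\mathbb C^N)$ and $X\in B(\mathfrak h)$, as $\lambda\to0$,*

$$\langle u\otimes\varepsilon_\lambda(f),U^\lambda_t\,v\otimes\varepsilon_\lambda(g)\rangle\to\langle u\otimes\varepsilon(f),U_t\,v\otimes\varepsilon(g)\rangle,\tag{5}$$

$$\langle u\otimes\varepsilon_\lambda(f),U^{\lambda*}_tXU^\lambda_t\,v\otimes\varepsilon_\lambda(g)\rangle\to\langle u\otimes\varepsilon(f),U_t^*XU_t\,v\otimes\varepsilon(g)\rangle.\tag{6}$$

### Comparison with the hypotheses of [1]

The proof in [1, Appendix B] uses the one-sided delta limit in its Step 2, and a uniform bound on $\int|C_\lambda|$ in its Step 5. Together these imply (A). There $V$ is defined as $\lim\int_0^\infty C_\lambda$. This agrees with (A) unless part of the integral escapes to $\tau=\infty$, in which case Theorem 1 shows that the $V$ of (A) is the correct one.

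The contraction condition is printed in [1] as $\|V\mathsf E\|<1$. But Step 5 there estimates integrals of $|C_\lambda|$ and then writes $V$ for their value. The one-channel theorem [2] states the condition as $\|E_{11}\|\int_0^\infty|C|<1$. Condition (B1) is the $N$-channel form of this.

Whenever the identification $\int_0^\infty|(C_\lambda)_{ij}|\to V_{ij}$ is valid, Theorem 1 applies under the printed condition itself. Indeed, $V$ then has nonnegative entries, so $V=P/2$ and $\sup_\omega\|k_\lambda(\omega)\|\le\frac12+o(1)$. Thus $\|V\mathsf E\|<1$ gives (B2) with $\mu=0$.

## 3. Preliminaries

**The limit is well defined and unitary.** A bounded operator whose real part is at least $c>0$ is invertible. On the range of $P$, this applies to $V$, whose real part is $\frac12$. It then applies to $V^{-1}+i\mathsf E$, whose real part is $\frac12(V^*V)^{-1}$. The operator $1+iEV$ is block triangular with diagonal blocks $1$ and $(V^{-1}+i\mathsf E)V$, so it is invertible. Hence (2) has the unique solution

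$$G=-i(1+iEV)^{-1}E.$$

It satisfies $G=-iE(1+VG)=-i(1+GV)E$. Therefore $(1+VG)^*G$ and $G(1+GV)^*$ are skew-adjoint. Since $V+V^*=P$, these two statements are exactly (3).

**The evolution at fixed $\lambda$.** This paragraph only settles existence and domains. Let $\psi_n$ be the $n$-particle component of $\psi$. Let $\mathcal D$ be the Fréchet space on which all the norms $|\psi|_R=\sum_nR^n\|\psi_n\|$, $R\ge1$, are finite. It contains the vectors $v\otimes\varepsilon_\lambda(g)$. The fields and $H(t)$ act continuously on it, jointly with $t$.

The number-preserving part of $H(t)$ is bounded, self-adjoint and norm continuous on each sector. So it has a unitary propagator that preserves every $|\cdot|_R$. In the interaction picture for this propagator, the rest of $H(t)$ is a raising operator plus a lowering operator. For $t\le T$, each has norm at most $c\sqrt{n+1}$ on sector $n$. Since $(n+j)!/n!\le2^{n+j}j!$, the $j$-th Picard term has $|\cdot|_R$-norm at most

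$$(2\sqrt2\,cRT)^j\,(j!)^{-1/2}\,|\psi|_{\sqrt2R}.$$

The Schrödinger equation therefore has a $C^1$ solution in $\mathcal D$, forwards and backwards from any time. As $H(t)$ is symmetric, solutions have constant Hilbert norm and are unique. So $U^\lambda_t$ is unitary, is strongly continuous in $t$, and maps $\mathcal D$ onto $\mathcal D$.

**Consequences of (A).** Extend functions by zero to $\mathbb R$, and put

$$(K_\lambda h)(t)=\int_0^\infty C_\lambda(\tau)h(t-\tau)\,d\tau.$$

This operator has Fourier multiplier $k_\lambda$. It is therefore bounded on $L^2$ uniformly in $\lambda$, also for functions with values in a Hilbert space. We have

$$K_\lambda h\to Vh,\qquad K_\lambda^*h\to V^*h\qquad\text{in }L^2_{\rm loc},\quad\text{for } h\in L^2(\mathbb R;\mathbb C^{N+1}).\tag{7}$$

For $h\in C_c^\infty$, the convergence is pointwise by (A) and bounded by Fourier inversion. The general case follows by density.

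Put $f_\lambda=C_\lambda*f=(K_\lambda+K_\lambda^*)f$. By (1), $\langle S_\lambda f,S_\lambda g\rangle=\langle f,g_\lambda\rangle$. From (1), (7) and the uniform bound on $K_\lambda$ we get

$$a(t)\varepsilon_\lambda(f)=\hat f_\lambda(t)\varepsilon_\lambda(f),\qquad f_\lambda\to f\ \text{in }L^2_{\rm loc},\qquad\langle\varepsilon_\lambda(f),\varepsilon_\lambda(g)\rangle\to e^{\langle f,g\rangle}.\tag{8}$$

## 4. Proof of Theorem 1

Fix $T>0$, and write $\phi=u\otimes\varepsilon_\lambda(f)$ and $\psi=v\otimes\varepsilon_\lambda(g)$.

### Step 1. A Volterra equation

Fix $s\in[0,T]$ and let $W_t=U^\lambda_tU^{\lambda*}_s$, acting on columns componentwise. For an operator matrix $Y$, put $Y_t=W_t^*YW_t$. For $t\in[s,T]$, define the continuous column-valued functions

$$y(t)=W_t^*a(t)W_t\psi,\qquad x(t)=-iE_t\,y(t).$$

The commutation relations give $[a(t),H(r)]=C_\lambda(t-r)Ea(r)$. Hence, for fixed $t$ and tested against $\mathcal D$,

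$$\frac d{dr}\,W_r^*a(t)W_r\psi=-iW_r^*[a(t),H(r)]W_r\psi=C_\lambda(t-r)x(r).$$

Integrating from $s$ to $t$ and using (8), we obtain

$$\boxed{\,y=\hat g_\lambda\psi+K_\lambda x\quad\text{on }[s,T].\,}\tag{9}$$

Also by (8), the Schrödinger equation gives

$$\frac d{dt}\langle\phi,W_t\psi\rangle=\langle a(t)\phi,-iEa(t)W_t\psi\rangle=\langle\hat f_\lambda(t)\phi,W_tx(t)\rangle.\tag{10}$$

### Step 2. A uniform bound

Let $\|\cdot\|_2$ be the norm of $L^2(s,T)$, and let $M$ denote constants independent of $s$ and of small $\lambda$. The zeroth component of $y$ is $\psi$, so $Px(t)$ differs from $-i\mathsf E_ty(t)$ by a vector of norm at most $M$.

Suppose (B1) holds. Scalar matrices commute with $W_r$, so $\|C_\lambda(\tau)\mathsf E_r\|=\|C_\lambda(\tau)\mathsf E\|$. Since $K_\lambda x=K_\lambda Px$, Young's inequality gives

$$\|K_\lambda x\|_2\le\theta\|y\|_2+M.$$

Suppose instead that (B2) holds. Since $E_t$ is self-adjoint, $\operatorname{Re}\langle x,y\rangle=0$. By (9), $\operatorname{Re}\langle x,K_\lambda x\rangle=-\operatorname{Re}\langle x,\hat g_\lambda\psi\rangle\le M\|y\|_2$. Plancherel's theorem gives

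$$\|K_\lambda x\|_2^2\le q^2\|Px\|_2^2+2\mu\operatorname{Re}\langle x,K_\lambda x\rangle\le(\theta\|y\|_2+M)^2+M\|y\|_2.$$

In either case, (9) yields $\|y\|_2\le\theta\|y\|_2+M\|y\|_2^{1/2}+M$. Since $\|y\|_2$ is finite and $\theta<1$,

$$\|x\|_2+\|y\|_2\le M.\tag{11}$$

Now take $\phi=\psi$ in (10). Unitarity and the Cauchy–Schwarz inequality give

$$\|U^{\lambda*}_t\psi-U^{\lambda*}_s\psi\|^2=\|\psi-W_t\psi\|^2=2\operatorname{Re}\langle\psi,\psi-W_t\psi\rangle\le M\|\hat g_\lambda\|_{L^2(s,t)}.$$

As $\hat g_\lambda\to\hat g$ in $L^2(0,T)$, it follows that for every $v$ and $g$,

$$\lim_{\delta\to0}\ \limsup_{\lambda\to0}\ \sup_{\substack{s,t\in[0,T]\\|t-s|\le\delta}}\big\|(U^{\lambda*}_t-U^{\lambda*}_s)\,v\otimes\varepsilon_\lambda(g)\big\|=0.\tag{12}$$

### Step 3. The Itô equation with a remainder

Take $s=0$ and put $w=(K_\lambda-V)x$. By (11), $\|w\|_2\le M$. Equation (9) gives $x=-iE_t(\hat g_\lambda\psi+Vx+w)$. Solving for $x$ produces the Itô coefficients:

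$$x(t)=G_t\big(\hat g_\lambda(t)\psi+w(t)\big).$$

Define $m_\lambda(t)\in\mathfrak h$ by $\langle u,m_\lambda(t)\rangle=\langle u\otimes\varepsilon_\lambda(f),U^\lambda_t\psi\rangle$. Define $L_\lambda$ as in (4), with $f_\lambda,g_\lambda$ in place of $f,g$. Substituting for $x$ in (10) and integrating, we get

$$\Big\langle u,\ m_\lambda(t)-m_\lambda(0)-\int_0^tL_\lambda m_\lambda\,dr\Big\rangle=\int_0^t\langle z(r),w(r)\rangle\,dr,\tag{13}$$

where $z$ has components

$$z_\beta(r)=\sum_\alpha(\hat f_\lambda)_\alpha(r)\;U^{\lambda*}_r\big((G_{\alpha\beta})^*u\otimes\varepsilon_\lambda(f)\big).$$

We claim that the right side of (13) tends to zero. Partition $[0,t]$ into finitely many intervals of length at most $\delta$. In $z$, replace $f_\lambda$ by $f$, and replace $U^{\lambda*}_r$ on each interval by its value at the left endpoint. By (8), (12) and $\|w\|_2\le M$, the resulting change in the integral vanishes as $\lambda\to0$ and then $\delta\to0$.

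For fixed $\delta$, the modified $z$ is a fixed finite sum of terms $h(r)\xi_\lambda$. Here $h\in L^2(0,t;\mathbb C^{N+1})$ does not depend on $\lambda$, and the vectors $\xi_\lambda$ are bounded and do not depend on $r$. For each term, (7) and (11) give

$$\big|\langle h\xi_\lambda,(K_\lambda-V)x\rangle\big|\le\|(K_\lambda^*-V^*)h\|_2\,\|\xi_\lambda\|\,\|x\|_2\to0.$$

This proves the claim.

Put $d_\lambda=m_\lambda-m$ and $\rho_\lambda(t)=d_\lambda(t)-\int_0^tLd_\lambda\,dr$. By unitarity and (8), the functions $m_\lambda$ and $\rho_\lambda$ are uniformly bounded, $m_\lambda(0)\to m(0)$, and $L_\lambda\to L$ in $L^1(0,T;B(\mathfrak h))$. So (4) and (13) show that $\rho_\lambda(t)\to0$ weakly for each $t$.

Let $\Phi(t,r)$ be the propagator of the linear equation $\dot m=Lm$. By variation of constants and dominated convergence,

$$d_\lambda(t)=\rho_\lambda(t)+\int_0^t\Phi(t,r)L(r)\rho_\lambda(r)\,dr\to0\quad\text{weakly}.$$

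This is (5).

### Step 4. The Heisenberg evolution

Let $\mathcal E$ be the linear span of the vectors $u\otimes\varepsilon(f)$, which is dense. Exponential vectors are linearly independent, so $I_\lambda(u\otimes\varepsilon(f))=u\otimes\varepsilon_\lambda(f)$ defines a linear map on $\mathcal E$. By (8),

$$\langle I_\lambda\xi,XI_\lambda\zeta\rangle\to\langle\xi,X\zeta\rangle\qquad(\xi,\zeta\in\mathcal E,\ X\in B(\mathfrak h)).$$

Expanding the square, and using (5) and the unitarity of $U_t^\lambda$ and $U_t$, we find

$$\|U^\lambda_tI_\lambda\xi-I_\lambda\xi'\|\to\|U_t\xi-\xi'\|\qquad(\xi,\xi'\in\mathcal E).\tag{14}$$

Given $\xi,\zeta\in\mathcal E$, choose $\xi',\zeta'\in\mathcal E$ within $\epsilon$ of $U_t\xi$ and $U_t\zeta$. Then

$$\langle U^\lambda_tI_\lambda\xi,XU^\lambda_tI_\lambda\zeta\rangle=\langle I_\lambda\xi',XI_\lambda\zeta'\rangle+O(\epsilon)+o(1)=\langle U_t\xi,XU_t\zeta\rangle+O(\epsilon)+o(1).$$

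Letting $\lambda\to0$ and then $\epsilon\to0$ proves (6). ∎

## 5. The contraction hypothesis

This section is not needed for the proof of Theorem 1. For a scaled kernel, put $k(\omega)=\int_0^\infty C(\tau)e^{i\omega\tau}d\tau$. The spectral density $k+k^*$ is a positive semidefinite $N\times N$ matrix, by (1) and Bochner's theorem. Let $Z$ be the set of frequencies at which it is singular.

**Corollary 2.** *For a scaled kernel, the conclusions of Theorem 1 hold if $\|k(\omega)\|\,\|\mathsf E\|<1$ for all $\omega\in Z$. In particular, if the spectral density is positive definite everywhere, they hold for every bounded self-adjoint $E$.*

*Proof.* The set $Z$ is closed, and $k$ is continuous and vanishes at infinity. So there is $q>0$ with $q\|\mathsf E\|<1$ and $\|k\|<q$ on $Z$. The set $\{\|k\|\ge q\}$ is compact and disjoint from $Z$, so $k^*k\le\mu(k+k^*)$ on it for some $\mu\ge0$. Elsewhere $k^*k\le q^2P$. Since $k_\lambda(\omega)=k(\lambda^2\omega)$, (B2) holds. ∎

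**Proposition 3.** *For every $\epsilon>0$ there is a model with $N=2$, $\mathfrak h=\mathbb C^3$, smooth $\varphi_i$, a scaled Schwartz kernel, $V=P/2$ and $\|V\mathsf E\|<\epsilon$, for which (5) fails.*

Such a model satisfies all the printed hypotheses of [1]. In it, scattering creates two bound states of opposite energies, and the system can emit into the pair resonantly.

*Proof.* **The model.** Choose an even $\eta\in C_c^\infty(\mathbb R)$ that is positive on $(-1,1)$ and zero elsewhere, with $2\pi\eta(0)^2=1$ and $\int\eta^2>1/\epsilon$. Define $\gamma\in(0,\epsilon)$ by

$$\frac1\gamma=\int\frac{\eta(\omega)^2}{1\mp\omega}\,d\omega=\int\frac{\eta(\omega)^2}{1-\omega^2}\,d\omega.$$

Take $\mathfrak k=L^2(-1,1)\oplus L^2(-1,1)$, which is unitarily equivalent to the one-particle space of [1]. Let $\varphi_j(t)=\lambda^{-1}e^{it\omega/\lambda^2}\eta$ in the $j$-th summand. Then

$$C(\tau)=P\int\eta(\omega)^2e^{-i\omega\tau}d\omega$$

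is an even Schwartz function with integral $P$. Hence $V=P/2$.

With $e_0,e_1,e_2$ the standard basis of $\mathbb C^3$, put

$$E_{10}=E_{01}^*=|e_1\rangle\langle e_0|,\qquad E_{20}=E_{02}^*=|e_2\rangle\langle e_1|,\qquad E_{11}=\gamma,\qquad E_{22}=-\gamma.$$

Let the other entries be zero. Then $\|V\mathsf E\|=\gamma/2<\epsilon$.

**An exact identity.** Let $\Omega$ be the vacuum. The vector $U^\lambda_t(e_0\otimes\Omega)$ has three components: $e_0$ with no particle, $e_1$ with one particle in channel 1, and $e_2$ with one particle in each channel. Write their wave functions as

$$\Psi_0(t),\qquad e^{it\omega_1/\lambda^2}\Psi_1(t),\qquad e^{it(\omega_1+\omega_2)/\lambda^2}\Psi_2(t).$$

Each has norm at most $1$. With $h_\pm=\omega\pm\gamma|\eta\rangle\langle\eta|$, the Schrödinger equation gives

$$i\dot\Psi_1=\lambda^{-2}h_+\Psi_1+\lambda^{-1}\Big(\Psi_0\,\eta+\int\eta(\omega_2)\Psi_2(\cdot,\omega_2)\,d\omega_2\Big),$$

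$$i\dot\Psi_2=\lambda^{-2}(h_+\otimes1+1\otimes h_-)\Psi_2+\lambda^{-1}\Psi_1\otimes\eta.$$

The smooth functions $b_\pm=\gamma\eta/(1\mp\omega)$ satisfy $\langle b_\pm,\eta\rangle=1$ and $h_\pm b_\pm=\pm b_\pm$. So $Q=\langle b_+,\Psi_1\rangle$ and $R=\langle b_+\otimes b_-,\Psi_2\rangle$ obey

$$i\dot Q=\lambda^{-2}Q+\lambda^{-1}\big(\Psi_0+\langle b_+\otimes\eta,\Psi_2\rangle\big),\qquad i\dot R=\lambda^{-1}Q.$$

Both vanish at $t=0$, and therefore

$$i\big(\lambda Q(t)-R(t)\big)=\int_0^t\big(\Psi_0+\langle b_+\otimes\eta,\Psi_2\rangle\big)\,dr.\tag{15}$$

**The contradiction.** Suppose (5) holds for all times and test vectors. Then so does (14), whose proof did not use (B1) or (B2). We claim that $\langle b_+\otimes b,\Psi_2(t)\rangle\to0$ for each $t$ and for $b\in\{b_-,\eta\}$.

This number equals $\langle\chi_\lambda,U^\lambda_t(e_0\otimes\Omega)\rangle$, where

$$\chi_\lambda=e_2\otimes e^{it\omega_1/\lambda^2}b_+\otimes e^{it\omega_2/\lambda^2}b$$

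has constant norm. By (14) and density, it suffices to show that $\langle\chi_\lambda,u\otimes\varepsilon_\lambda(f)\rangle\to0$ for bounded, compactly supported $f$. This inner product is $\langle e_2,u\rangle$ times two factors of the form

$$\lambda^{-1}\int_0^\infty f_j(s)\,\sigma\big((s-t)/\lambda^2\big)\,ds,$$

where $\sigma$ is the Fourier transform of $b_+\eta$ or of $b\eta$. Each factor is at most $\lambda\|f\|_\infty\|\sigma\|_1$ in modulus. This proves the claim.

By (5) and (4), also $\Psi_0(t)\to\langle e_0,e^{tG_{00}}e_0\rangle$. Dominated convergence in (15) now gives

$$\int_0^t\langle e_0,e^{rG_{00}}e_0\rangle\,dr=0\qquad\text{for all }t\ge0.$$

This is impossible, since the integrand is continuous and equals $1$ at $r=0$. ∎

**Sharpness.** For this kernel $Z=\{|\omega|\ge1\}$, and on $Z$

$$\|k(\omega)\|=\int\frac{\eta(\nu)^2}{|\omega-\nu|}\,d\nu\le\frac1\gamma.$$

Corollary 2 gives convergence for every $E$ with $\|\mathsf E\|<\gamma$, while the counterexample has $\|\mathsf E\|=\gamma$. So the strict inequality in Corollary 2 cannot be relaxed.
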